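\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\dgh}{\mathrm{d}_{\mathrm{GH}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cvd}{\xrightarrow{\ (d)\ }}

\title{Unordered binary trees converge to the CRT by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marckert and Miermont that the
uniform rooted unordered binary tree with $n$ leaves, suitably rescaled,
converges to the Brownian continuum random tree in the Gromov--Hausdorff
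topology. The result is deduced from its classical analog for plane trees
by one counting identity, the law of large numbers and dominated
convergence. No asymptotic enumeration of unordered trees is assumed:
Otter's formula is obtained by testing against a constant function.
\end{abstract}

\section{Introduction}

Many kinds of large random trees look alike from far away, and their
common shape is Aldous' Brownian continuum random tree (CRT)
\cite{Al1,Al3}. For plane trees this can be seen through an encoding by
random walks. Trees with neither labels nor a planar order are less
accessible, because of their symmetries. Aldous conjectured in \cite{Al2}
that they have the same limit.

Marckert and Miermont \cite{MM} proved this for binary trees. They compare
trimmed versions of plane and unordered trees through local limit
theorems, and control the trimmed parts with height estimates of Broutin
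and Flajolet \cite{BF}. Haas and Miermont \cite{HM} then treated further
families by means of their theory of Markov branching trees. The simplest
proof we know of is due to Panagiotou and Stufler \cite{PS}, and allows
arbitrary degree restrictions. It exhibits a large Galton--Watson tree
inside the unordered tree. To do so, it builds a Boltzmann sampler from
cycle index sums, and checks criticality by a complex-analytic argument.
It then conditions the sampler on its size. The enumeration theorem of
Bell, Burris and Yeats \cite{BBY} shows that this event is only
polynomially unlikely, so that exponential tail bounds and a moderate
deviation inequality survive the conditioning.

The purpose of this note is to show that the binary case requires none of
these steps. We keep the decomposition of \cite{PS}, which can be verified
here by a short induction. We do not condition on the size. Instead, we
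write a sum over all trees of size $n$ as the expectation of a single
random variable, and apply dominated convergence. This counts the trees
and finds their limit in the same stroke. The whole proof is contained in
Sections \ref{sec:graft} and \ref{sec:proof}.

\subsection{Plane trees}

All trees below are finite, rooted and binary, and the size $|\cdot|$ of a
tree is its number of leaves. A \emph{plane tree} is either a single
vertex $\bullet$, of size $1$, or an ordered pair $(b',b'')$ of plane
trees whose roots are joined to a new root. The set $\T_k$ of plane trees
of size $k$ has cardinality $\frac1k\binom{2k-2}{k-1}\le 4^{k-1}$. By
Stirling's formula,
\begin{equation}\label{eq:mu}
\mu_k:=2^{1-2k}\,\#\T_k\ \sim\ \frac{1}{2\sqrt{\pi}\,k^{3/2}}\,,
\qquad k\to\infty\,.
\end{equation}

\subsection{Unordered trees}

An \emph{unordered tree}, or \emph{tree} for short, is either $\bullet$ or
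an unordered pair $\bt'*\bt''=\bt''*\bt'$ of trees, possibly equal, again
joined to a new root. Let $\bT_n$ be the set of trees of size $n$, and put
\[
\mathfrak{T}(z)=\sum_{n\ge1}\#\bT_n\,z^n\,,\qquad
\varphi(z)=2z+\mathfrak{T}(z^2)\,.
\]
As $\#\bT_n\le\#\T_n\le4^{n-1}$, the series $\varphi$ converges for
$|z|<1/2$. It is continuous and increasing on $[0,1/2)$, it vanishes at
$0$, and $\varphi(z)\ge 2z+z^2>1$ for $z$ close to $1/2$. We may therefore
define $\varrho\in(0,1/2)$ and $\bc>0$ by
\begin{equation}\label{eq:c}
\varphi(\varrho)=1\,,\qquad
\bc^2=\varrho\,\varphi'(\varrho)=2\varrho+2\varrho^2\,\mathfrak{T}'(\varrho^2)\,.
\end{equation}
Numerically, $\varrho=0.4026\ldots$ and $\bc=1.1300\ldots$

\subsection{Gromov--Hausdorff topology}

Let $(\M,\dgh)$ be the space of compact metric spaces up to isometry, with
the Gromov--Hausdorff distance \cite[Chapter 7]{BBI}. A plane or unordered
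tree defines an element of $\M$, namely its vertex set with the graph
distance. For $\lambda>0$, we write $\lambda M$ for the space $M$ with
distances multiplied by $\lambda$. We need two basic facts. The map
$(\lambda,M)\mapsto\lambda M$ is continuous. If $M$ is a subspace of $M'$
and each point of $M'$ is within distance $\delta$ of $M$, then
$\dgh(M,M')\le\delta$.

\subsection{The Brownian continuum random tree}

Let $\ee$ be a Brownian excursion of duration $1$. The CRT $\TT_{2\ee}$ is
the random element of $\M$ obtained from the pseudo-distance
\[
d(s,t)=2\ee_s+2\ee_t-4\min_{[s,t]}\ee\,,\qquad 0\le s\le t\le1\,,
\]
by identifying points at distance zero; see \cite{LG}. This definition
will play no role, since the CRT enters only through Proposition
\ref{prp:aldous} below.

\subsection{Main result}

We use two classical results. The first is Aldous' theorem for plane trees
\cite{Al3}; see also \cite{CH} for the binary case. It is an input of
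\cite{MM} as well, and \cite{PS} uses its version for general
Galton--Watson trees.

\begin{prp}\label{prp:aldous}
If $B_k$ is uniform on $\T_k$, then $(2k)^{-1/2}B_k\cvd\TT_{2\ee}$ in
$(\M,\dgh)$ as $k\to\infty$.
\end{prp}

The second is the discrete renewal theorem \cite{EFP}. We use it for
convenience only, as explained in Section \ref{sec:final}.

\begin{prp}\label{prp:renewal}
Let $(S_k)_{k\ge1}$ be the partial sums of i.i.d.\ positive integer random
variables with finite mean $m$, and assume that $P(S_1=1)>0$. Then
$P(S_k=n\text{ for some }k)\to1/m$ as $n\to\infty$.
\end{prp}

\begin{thm}[Marckert and Miermont]\label{thm:main}
If $\TT_n$ is uniform on $\bT_n$, then
\[
\frac{\bc}{\sqrt{2n}}\,\TT_n\cvd\TT_{2\ee}\,,\qquad n\to\infty\,,
\]
in $(\M,\dgh)$.
\end{thm}

The proof also yields Otter's formula \cite{Ot},
\begin{equation}\label{eq:otter}
\#\bT_n\ \sim\ \frac{\bc}{2\sqrt{\pi}}\,n^{-3/2}\varrho^{-n}\,.
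\end{equation}
In particular $\varrho$ is the radius of convergence of $\mathfrak{T}$, so
the constant $\bc$ of \eqref{eq:c} is exactly that of \cite{MM}.

\subsection{Contents of the paper and strategy of the proof}

In Section \ref{sec:graft}, we graft i.i.d.\ trees onto the leaves of a
uniform plane tree of size $k$. If the outcome is given the weight
$\mu_k$, then all trees of a given size receive the same total weight
(Lemma \ref{lmm:count}). The law of large numbers shows that grafting
multiplies the size by about $\bc^2$, while it hardly changes the metric
space. In Section \ref{sec:proof}, we sum over $k$. On the event that the
outcome has size $n$, the normalized weight $n^{3/2}\mu_k$ is of the order
of the \emph{average size of the grafted trees}, to the power $3/2$. Such
averages converge, and have an integrable supremum. This is why dominated
convergence applies, and why no estimate on unlikely values of $k$ is
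needed.

The decomposition behind Lemma \ref{lmm:count} is not new. It is the
binary case of that of \cite{PS}, and was written as a substitution of
generating functions in \cite{GJW,St}. Stufler \cite{St} used it to count
P\'olya trees, by quoting local estimates for randomly stopped sums. Fusy
and Pivoteau \cite{FP} give it for binary trees. Extending the leap method
of \cite{DFLS}, they draw i.i.d.\ components until the total size hits
$n$, and show by singularity analysis and the quasi-powers theorem that
the output is asymptotically uniform. Sums of the form
$\sum_k\mu_kP(S_k=n)$ are also a classical subject of renewal theory
\cite{EMO}. Our contribution is the domination argument of Section
\ref{sec:proof}, which uses none of these analytic results.

\section{Grafting trees}\label{sec:graft}

Let $X_1,X_2,\ldots$ be i.i.d.\ random trees with
\[
P(X_1=\bullet)=2\varrho\,,\qquad
P(X_1=\bs*\bs)=\varrho^{2|\bs|}\quad\text{for every tree }\bs\,.
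\]
These probabilities add up to $\varphi(\varrho)=1$. The generating
function $E[z^{|X_1|}]=\varphi(\varrho z)$ converges for
$|z|<1/(2\varrho)$, and $1/(2\varrho)>1$. Thus $|X_1|$ has finite moments
of all orders, and its mean is $\bc^2$.

For $b\in\T_k$, let $b[X]$ be the tree obtained by identifying the root of
$X_i$ with the $i$-th leaf of $b$ from the left, for $1\le i\le k$, and
forgetting the planar order. Its size is
\[
S_k=|X_1|+\cdots+|X_k|\,.
\]
Finally, let $B_k$ be uniform on $\T_k$ and independent of
$X=(X_i)_{i\ge1}$.

\subsection{A counting identity}

\begin{lmm}\label{lmm:count}
For every tree $\bt$,
\[
\sum_{k\ge1}\mu_k\,P(B_k[X]=\bt)=\varrho^{|\bt|}\,.
\]
\end{lmm}

\begin{proof}
The left-hand side is the finite sum $q(\bt)=\sum_b w(b)P(b[X]=\bt)$ over
plane trees $b$ with $|b|\le|\bt|$, where $w(b)=2^{1-2|b|}$. We have
$w(\bullet)=\frac12$. If $b=(b',b'')$, then $w(b)=\frac12w(b')w(b'')$, and
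the two subtrees at the root of $b[X]$ are independent and distributed as
$b'[X]$ and $b''[X]$. Hence
\[
q(\bt)=\frac12P(X_1=\bt)
+\frac12\sum_{(\bt',\bt''):\ \bt'*\bt''=\bt}q(\bt')\,q(\bt'')\,,
\]
where the sum is over ordered pairs. This gives $q(\bullet)=\varrho$, and
we continue by induction on the size. If $\bt=\bt'*\bt''$ with
$\bt'\ne\bt''$, then $P(X_1=\bt)=0$ and the sum has two terms, each equal
to $\varrho^{|\bt|}$. If $\bt=\bs*\bs$, then $P(X_1=\bt)=\varrho^{|\bt|}$
and the sum has one term, equal to $\varrho^{|\bt|}$. In both cases
$q(\bt)=\varrho^{|\bt|}$.
\end{proof}

\subsection{The law of large numbers}

The next statement is standard. We recall Cantelli's fourth-moment
argument, which gives its three parts together.

\begin{lmm}\label{lmm:lln}
Almost surely, $S_k/k\to\bc^2$ and $\max_{i\le k}|X_i|=o(\sqrt k)$.
Moreover, $\sup_k(S_k/k)^{3/2}$ is integrable.
\end{lmm}

\begin{proof}
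Expanding the fourth power gives $E[(S_k-k\bc^2)^4]=O(k^2)$. Therefore
\[
V=\sum_{k\ge1}\left(\Big(\frac{S_k}{k}-\bc^2\Big)^4+\frac{|X_k|^4}{k^2}\right)
\]
has finite mean, and its terms tend to $0$ almost surely. Thus
$S_k/k\to\bc^2$ and $|X_k|=o(\sqrt k)$, whence
$\max_{i\le k}|X_i|=o(\sqrt k)$. The last claim follows from
$\sup_kS_k/k\le\bc^2+V^{1/4}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a bounded continuous function $F:\M\to\mathbb{R}$, and set
\[
\gamma=E[F(\TT_{2\ee})]\,,\qquad
f(\bt)=F\Big(\frac{\bc}{\sqrt{2|\bt|}}\,\bt\Big)\,,\qquad
Y_k=E\big[f(B_k[X])\,\big|\,X\big]\,.
\]
We must show that the average of $f$ over $\bT_n$ tends to $\gamma$.

\subsection{Convergence of the grafted trees}

We claim that $Y_k\to\gamma$ almost surely. Fix a realization of $X$ for
which the two limits of Lemma \ref{lmm:lln} hold, so that only $B_k$ is
random. The tree $B_k$ is a metric subspace of $B_k[X]$, and the height of
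a binary tree is less than its size. Hence
\[
\dgh\big(B_k,B_k[X]\big)\le\max_{i\le k}|X_i|=o(\sqrt k)\,.
\]
Since also $\bc/\sqrt{2S_k}\sim1/\sqrt{2k}$, Proposition \ref{prp:aldous}
and Slutsky's lemma show that $\bc\,(2S_k)^{-1/2}B_k[X]$ converges in
distribution to $\TT_{2\ee}$. This proves the claim.

\subsection{Dominated convergence}

Multiply the identity of Lemma \ref{lmm:count} by $n^{3/2}f(\bt)$ and sum
over $\bt\in\bT_n$. As $B_k[X]$ has size $S_k$, which depends only on $X$,
we obtain
\begin{equation}\label{eq:key}
n^{3/2}\varrho^n\sum_{\bt\in\bT_n}f(\bt)
=E\Big[\sum_{k\ge1}Z_k\,\ind_{\{S_k=n\}}\Big]\,,\qquad\text{where}\quad
Z_k=\Big(\frac{S_k}{k}\Big)^{3/2}\,k^{3/2}\mu_k\;Y_k\,.
\end{equation}
The sequence $Z_k$ does not depend on $n$. By \eqref{eq:mu}, Lemma
\ref{lmm:lln}, the claim above and the bound $|Y_k|\le\sup|F|$,
\[
Z_k\longrightarrow z:=\frac{\bc^3\gamma}{2\sqrt\pi}\quad\text{almost surely,}
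\qquad\text{and}\qquad E\big[\sup_k|Z_k|\big]<\infty\,.
\]
Because $S_k$ is strictly increasing, the sum
$\sum_k(Z_k-z)\ind_{\{S_k=n\}}$ has at most one nonzero term. It is thus
dominated by $\sup_k|Z_k-z|$. It tends to $0$ almost surely as
$n\to\infty$, since for each $K$ the terms with $k\le K$ vanish as soon as
$n>S_K$. By dominated convergence,
\begin{equation}\label{eq:limit}
n^{3/2}\varrho^n\sum_{\bt\in\bT_n}f(\bt)=z\,u_n+o(1)\,,\qquad\text{where}\quad
u_n=P(S_k=n\text{ for some }k)\,.
\end{equation}
Proposition \ref{prp:renewal} gives $u_n\to\bc^{-2}$, so the left-hand
side of \eqref{eq:limit} converges to $\bc\gamma/(2\sqrt\pi)$. For
$F\equiv1$, this is Otter's formula \eqref{eq:otter}. Dividing the general
case by this one, we get
\[
E\Big[F\Big(\frac{\bc}{\sqrt{2n}}\,\TT_n\Big)\Big]
=\frac1{\#\bT_n}\sum_{\bt\in\bT_n}f(\bt)\longrightarrow\gamma\,,
\]
which is Theorem \ref{thm:main}. \qed

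\section{Final comments}\label{sec:final}

The renewal theorem serves only to identify the constant in
\eqref{eq:otter}. To deduce Theorem \ref{thm:main} from \eqref{eq:limit},
and to see that $\varrho$ is the radius of convergence of $\mathfrak{T}$,
it suffices to know that $\inf_nu_n>0$. This is elementary. With $u_0=1$,
we have
\[
u_n=\sum_{j=1}^nP(|X_1|=j)\,u_{n-j}\ \ge\ P(|X_1|\le n)\,\min_{i<n}u_i\,,
\]
so that $u_n\ge\prod_{j=1}^nP(|X_1|\le j)$ by induction. The infinite
product is positive because $P(|X_1|=1)>0$ and $E|X_1|<\infty$.
Proposition \ref{prp:aldous} is therefore the only substantial result on
which the proof depends.

The trees $B_k$ and $B_k[X]$ have the same root. Starting from the pointed
form of Proposition \ref{prp:aldous}, the same proof thus gives Theorem
\ref{thm:main} for the pointed Gromov--Hausdorff topology, a variant noted
in \cite{MM}.

We have considered binary trees only. For other degree restrictions, and
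for tail bounds on the height and the width, we refer to \cite{PS}.

\begin{thebibliography}{99}

\bibitem{Al1} D.~Aldous. The continuum random tree I.
\emph{Ann. Probab.} 19 (1991), 1--28.

\bibitem{Al2} D.~Aldous. The continuum random tree II: an overview. In
\emph{Stochastic Analysis (Durham, 1990)}, Cambridge Univ. Press, 1991,
23--70.

\bibitem{Al3} D.~Aldous. The continuum random tree III.
\emph{Ann. Probab.} 21 (1993), 248--289.

\bibitem{BBY} J.~P. Bell, S.~N. Burris and K.~A. Yeats. Counting rooted
trees: the universal law $t(n)\sim C\rho^{-n}n^{-3/2}$.
\emph{Electron. J. Combin.} 13 (2006), R63.

\bibitem{BF} N.~Broutin and P.~Flajolet. The height of random binary
unlabelled trees. In \emph{Fifth Colloquium on Mathematics and Computer
Science}, DMTCS Proceedings, 2008.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov.
\emph{A Course in Metric Geometry}. Amer. Math. Soc., 2001.

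\bibitem{CH} N.~Curien and B.~Haas. The stable trees are nested.
\emph{Probab. Theory Related Fields} 157 (2013), 847--883.

\bibitem{DFLS} P.~Duchon, P.~Flajolet, G.~Louchard and G.~Schaeffer.
Boltzmann samplers for the random generation of combinatorial structures.
\emph{Combin. Probab. Comput.} 13 (2004), 577--625.

\bibitem{EMO} P.~Embrechts, M.~Maejima and E.~Omey. A renewal theorem of
Blackwell type. \emph{Ann. Probab.} 12 (1984), 561--570.

\bibitem{EFP} P.~Erd\H{o}s, W.~Feller and H.~Pollard. A property of power
series with positive coefficients. \emph{Bull. Amer. Math. Soc.} 55
(1949), 201--204.

\bibitem{FP} \'E.~Fusy and C.~Pivoteau. Leap generators for composition
schemes. arXiv:2605.06471, 2026.

\bibitem{GJW} B.~Gittenberger, E.~Y. Jin and M.~Wallner. A note on the
scaling limits of random P\'olya trees. arXiv:1606.08769, 2016.

\bibitem{HM} B.~Haas and G.~Miermont. Scaling limits of Markov branching
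trees with applications to Galton--Watson and random unordered trees.
\emph{Ann. Probab.} 40 (2012), 2589--2666.

\bibitem{LG} J.-F. Le~Gall. Random trees and applications.
\emph{Probab. Surv.} 2 (2005), 245--311.

\bibitem{MM} J.-F. Marckert and G.~Miermont. The CRT is the scaling limit
of unordered binary trees. \emph{Random Structures Algorithms} 38 (2011),
467--501.

\bibitem{Ot} R.~Otter. The number of trees.
\emph{Ann. of Math.} 49 (1948), 583--599.

\bibitem{PS} K.~Panagiotou and B.~Stufler. Scaling limits of random
P\'olya trees. \emph{Probab. Theory Related Fields} 170 (2018), 801--820.

\bibitem{St} B.~Stufler. Probabilistic enumeration and equivalence of
nonisomorphic trees. \emph{Discrete Math. Theor. Comput. Sci.} 27:3
(2025), \#18.

\end{thebibliography}

\end{document}
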